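\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\proj{\mathbb{P}}
\def\ep{\varepsilon}
\def\mb{\mathbf{m}}
\def\calo{\mathcal{O}}

\begin{document}

\title[Seshadri constants on very general hypersurfaces]{Maximal multi-point Seshadri constants on very general hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

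\begin{abstract}
Let $X\subset\proj^{n+1}$ be a very general hypersurface of degree $d\geq n+1$.
We show that the Seshadri constant of $\calo_X(1)$ at $r$ very general points equals $\sqrt[n]{d/r}$ for all $r\geq 2n$, whatever the degree.
More precisely, for every such $n$ and $d$ we find, up to an absolute constant factor, the number of points from which this equality holds.
We also treat a class of unequal weights.
\end{abstract}

\maketitle

\section{Introduction}

Seshadri constants were introduced by Demailly \cite{Dem} to quantify local positivity. We are concerned with the following version for several points.

\begin{defn}
Let $L$ be an ample line bundle on a projective variety $X$, and let $\mb=(m_1,\ldots,m_r)\in\R_{>0}^r$. Blow up $r$ very general points by $\pi:\widetilde X\to X$, with exceptional divisors $E_1,\ldots,E_r$, and put
$$\ep(X,L;\mb):=\max\Big\{t\geq0\ \Big|\ \pi^*L-t\sum_i m_iE_i\text{ is nef}\Big\}.$$
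For a hypersurface $X$ we omit $L=\calo_X(1)$, and we write $\ep_r(X)$ when $m_1=\cdots=m_r=1$.
\end{defn}

Let $X\subset\proj^{n+1}$ be a very general hypersurface of degree $d$ and dimension $n\geq2$. Using toric degenerations, Ito \cite[Theorem 1.10]{It1} proved
\begin{equation}\label{ito}
\Big\lfloor\sqrt[n]{d/\textstyle\sum_i m_i^n}\Big\rfloor\ \leq\ \ep(X;\mb)\ \leq\ \sqrt[n]{d/\textstyle\sum_i m_i^n}
\end{equation}
for integral weights. The upper bound is valid for real weights as well, and $\ep(X;\mb)$ is called \emph{maximal} when it is attained.

There has been much recent progress on maximality. OpenAI proved Nagata's conjecture \cite{O1}, and maximality for equal weights and $r\gg0$ on every smooth polarized variety \cite{O2}, \cite{O3}. The explicit versions in \cite[Theorem 1.1]{It2} and \cite[Theorem 1]{LU} apply to our $X$ from $r=2^nd$ and $r=2^nd+1$ on, respectively, when $d\geq 2$. For surfaces, Bruce \cite{Br} obtained the range $r\geq d\geq3$, Rollenske \cite{Ro} treated one point in almost all degrees, and Cao \cite{Ca} proved maximality for all $r$ and all $d\geq4$.

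For $n\geq3$, we replace $2^nd$ by a bound which is linear in $n$ and independent of $d$, and which improves further as $d$ grows.

\begin{thm}\label{main}
Let $X\subset\proj^{n+1}$ be a very general hypersurface of degree $d\geq n+1$, and set $t=\sqrt[n]{d/r}$.
\begin{itemize}
\item[(1)] If $r\geq\min\{d,2n\}$, then $\ep_r(X)=t$.
\item[(2)] If $r\geq4$ and $r(t-1)\geq7$, then $\ep_r(X)=t$.
\item[(3)] If $r\leq n/3$ and $r(t-1)\leq1/3$, then $\ep_r(X)<t$.
\end{itemize}
\end{thm}

Part (3) is elementary. It shows that (1) and (2) together are optimal up to the constants, in the following sense.

\begin{cor}\label{threshold}
With $X$ as above, put $r_*=n/(1+\log(d/n))$. Then $\ep_r(X)$ is maximal for all $r\geq\max\{4,11r_*\}$, and it is not maximal for $r\leq r_*/11$.
\end{cor}

Part (1) comes from a statement which allows unequal weights. Since $\ep(X;\mb)$ is homogeneous in $\mb$, we may normalize the upper bound in \eqref{ito} to be $1$.

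\begin{thm}\label{weights}
Let $X\subset\proj^{n+1}$ be a very general hypersurface of degree $d$, and let $\mb\in\R_{>0}^r$ satisfy $\sum_i m_i^n=d$. Put $M=\max_i m_i$ and $V(v)=\sum_{m_i=v}m_i^n$. Assume that, for every value $v$ occurring in $\mb$,
$$V(v)>n\ \text{ if }M<1,\qquad V(v)\geq2nM^n\ \text{ if }M\geq1.$$
Then $\ep(X;\mb)=1$.
\end{thm}

The next example shows how the proof goes.

\begin{eg}
Take $n=3$, $d=7$ and $r=6$, so that $t=\sqrt[3]{7/6}$, while the lower bound in \eqref{ito} is $1$. The chain of degrees $7>6>5$ reduces the problem, as in \cite[Example 4.6]{It1}, to a cylinder over a plane quintic. Its three directions have sizes $5$, $6/5$ and $7/6$. We then degenerate the quintic to the union of a line and a quartic, smoothing the four nodes at different speeds. One speed is used to shrink $6/5$ to $t$, and another to shrink $7/6$ to $t$. No volume is lost, so the size along the curve grows from $5$ to $6t$. This is exactly the room needed for six points.
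\end{eg}

For Theorem \ref{main} (2), the last curve is too small to adjust all the directions. We adjust them one at a time instead, at cusps of plane curves of genus one.

The idea of tuning a free parameter in a degeneration until a polytope compresses to the desired simplex is due to \cite{O1}, \cite{O2}, \cite{O3}; see also \cite{It2}. The use of degenerating theta functions comes from \cite{O1}, and that of slopes on a semistable model from \cite{Br}. What we add is a way to tune many directions on one curve (Proposition \ref{nodal}), and a way to do it at singular points without raising the degree (Proposition \ref{tate} and Lemma \ref{glue}).

\begin{rem}
We do not determine the exact threshold for maximality. In particular, we prove no new lower bound for $r\leq3$ when $n\geq 3$, and we do not compute $\ep_r(X)$ when it is not maximal.
\end{rem}

Section 2 reduces maximality to bounds for vanishing orders of polynomials. Section 3 proves such bounds on cylinders over plane curves. Section 4 contains the proofs of the results above. All varieties are defined over $\C$ unless we say otherwise.

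\section{Preliminary}

\subsection{Notations and conventions}
We fix $n\geq2$. A \emph{grading} $\mu$ of the polynomial ring in $n+1$ variables consists of linear coordinates $x_0,\ldots,x_n$ and positive rational numbers $\mu(x_j)$. We write $\deg_\mu g$ for the largest $\mu$-degree of a monomial of $g$, and $\C[x]_{\leq A}$ for the polynomials of $\mu$-degree at most $A$. The \emph{standard} grading has all $\mu(x_j)=1$, and the word degree alone refers to it.

Put $O=\C[[\tau]]$, and let $K$ be the completion of an algebraic closure of $\C((\tau))$. As an abstract field, $K$ is isomorphic to $\C$. Hence a polynomial with prescribed algebraic properties exists over $\C$ once it exists over $K$. We use this without further mention.

Suppose that the reduction of $G\in O[x_0,\ldots,x_n]$ modulo $\tau$ has a zero at which its differential does not vanish. By Hensel's lemma this zero lifts to an $O$-point of $\{G=0\}$, along which the completed ring is $O[[w_1,\ldots,w_n]]$. The order in $w$ of an element of this ring is at most the order of its reduction. We call this fact \emph{semicontinuity}.

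\subsection{Seshadri constants}

\begin{defn}
Let $F\in\C[x_0,\ldots,x_n]$, let $\mu$ be a grading, and let $\mb\in\R^r_{>0}$. We say that $(F,\mu)$ \emph{carries} $\mb$ if there are distinct zeros $p_1,\ldots,p_r$ of $F$, with $dF(p_i)\neq0$, such that every polynomial $g\notin(F)$ satisfies
$$\mult_{p_i}(g|_{F=0})\leq m_i\deg_\mu g\quad\text{for some }i.$$
\end{defn}

Equivalently, with $D=\deg_\mu F$, the linear map
\begin{equation}\label{jets}
\C[x]_{\leq A}\big/F\,\C[x]_{\leq A-D}\longrightarrow\bigoplus_i\calo_{\{F=0\},p_i}\big/\mathfrak m_{p_i}^{\lfloor m_iA\rfloor+1}
\end{equation}
is injective for every $A\geq0$. This condition is stable under field extension.

\begin{lem}\label{deform}
Assume that $(F,\mu)$ carries $\mb$.
\begin{itemize}
\item[(1)] This remains true if some of the numbers $\mu(x_j)$ are increased.
\item[(2)] If $\deg_\mu F'\leq\deg_\mu F$, then $(F+\tau F',\mu)$ carries $\mb$ over $K$.
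\end{itemize}
\end{lem}

\begin{proof}
Part (1) is clear. For (2), lift the points $p_i$ to $O$-points. Multiplication by $F+\tau F'$ maps $O[x]_{\leq A-D}$ to $O[x]_{\leq A}$ and is injective modulo $\tau$, so its cokernel is free. The analogue of \eqref{jets} over $O$ is thus a map of finite free modules which is injective modulo $\tau$. Hence it is injective.
\end{proof}

For surfaces and equal weights, the following criterion is as in \cite[\S3]{Ca}.

\begin{lem}\label{criterion}
Let $\mb\in\R^r_{>0}$ satisfy $\sum_i m_i^n=d$. Assume that there are vectors $\mb'$ arbitrarily close to $\mb$, with $m_i'\geq m_i$, each of which is carried by some polynomial of degree $d$ with the standard grading. Then $\ep(X;\mb)=1$ for a very general hypersurface $X$ of degree $d$.
\end{lem}

\begin{proof}
The space of hypersurfaces of degree $d$ with $r$ distinct smooth points is irreducible, being smooth over the space of hypersurfaces with irreducible general fiber. For each integer $A\geq 0$, injectivity of \eqref{jets} is an open condition on it. The condition is satisfied somewhere, since we can choose $\mb'$ with $\lfloor m_i'A\rfloor=\lfloor m_iA\rfloor$ for all $i$. So on a very general $(X,p_1,\ldots,p_r)$, every nonzero section of $\calo_X(A)$ has multiplicity at most $m_iA$ at some $p_i$.

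Put $H=\pi^*\calo_X(1)$, and suppose that $H-\sum m_iE_i$ is negative on an irreducible curve $\Gamma\subset\widetilde X$. Then $\Gamma$ lies in no $E_i$ but meets one of them, say $E_1$, at a point $y$. Fix $0<\gamma<1$ with $(H-\gamma\sum m_iE_i).\Gamma<0$, and put $L_A=AH-\sum\lceil\gamma m_iA\rceil E_i$. Counting conditions gives
\begin{equation}\label{count}
h^0(L_A)\geq(1-\gamma^n)\,d\,A^n/n!-O(A^{n-1}).
\end{equation}

Embed $\Omega_{\widetilde X}$ as a subbundle of a direct sum of copies of an ample line bundle $B$. A section of $L_A$ with generic order $j$ along $\Gamma$ gives a nonzero section of $(L_A\otimes\Sym^j\Omega_{\widetilde X})|_\Gamma$, so $(L_A+jB).\Gamma\geq0$. Hence $j\geq\delta A$ for a constant $\delta$, which we may take in $(0,\gamma m_1)$. Removing $E_1$ from the divisor of the section does not change $j$. So the leading form of the section at $p_1$ has multiplicity at least $\delta A$ at $y\in E_1$.

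Filter $H^0(L_A)$ by the multiplicity at $p_1$ up to $m_1A$, then by that at $p_2$ up to $m_2A$, and so on. By the first paragraph the filtration ends with $0$. The graded pieces at $p_i$ embed into the spaces of forms in $n$ variables of degrees in $[\gamma m_iA,m_iA]$. These spaces have total dimension $(1-\gamma^n)dA^n/n!+O(A^{n-1})$. But each piece at $p_1$ has codimension at least $(\delta A)^{n-1}/(n-1)!$, which loses a positive multiple of $A^n$. This contradicts \eqref{count}. Thus $H-\sum m_iE_i$ is nef.
\end{proof}

The upper bound we need is a variant of the construction in \cite[Example 4.5]{It1}.

\begin{lem}\label{upper}
Let $X$ be a very general hypersurface of degree $d\geq n+1$. If $\ep_r(X)=t=\sqrt[n]{d/r}$, then $r\,t^{w-1}\geq w$ for $w=1,\ldots,n$.
\end{lem}

\begin{proof}
In affine coordinates centered at $p_1$, the equation of $X$ is $f_1+\cdots+f_d$, where $f_j$ is a general form of degree $j$. The complete intersection $X\cap\{f_1=\cdots=f_{w-1}=0\}$ has dimension $n+1-w$, degree $(w-1)!\,d$, and multiplicity at least $w!$ at $p_1$. Since $\ep_1(X)\geq t$, we get $w\,t^{n+1-w}\leq d=rt^n$.
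\end{proof}

\section{Vanishing orders on cylinders over curves}

\subsection{Over the projective line}
Let $S\subset\proj^1$ be a finite set, and let $\mathcal R$ be the ring of regular functions on $\proj^1\setminus S$. Let $\Lambda_0=\sum_{P\in S}\lambda_PP$ be a nonzero effective $\R$-divisor. Take $\varphi_1,\ldots,\varphi_l\in\mathcal R$ and $a_1,\ldots,a_l>0$. Writing $(\varphi_j)_\infty$ for the divisor of poles, put
$$\Lambda_j=\max\{\Lambda_{j-1},\,a_j(\varphi_j)_\infty\},\qquad\theta_j=\deg\Lambda_j,\qquad a'_j=a_j\theta_{j-1}/\theta_j,$$
where the maximum is taken coefficientwise. For a multi-index $\kappa$, put $|\kappa|_a=\sum\kappa_j/a_j$.

\begin{lem}\label{compress}
Let $0\neq g=\sum g_\kappa z^\kappa\in\mathcal R[z_1,\ldots,z_l]$ satisfy
$$\ord_Pg_\kappa\geq-\lambda_P(A-|\kappa|_a)\quad\text{for all }\kappa\text{ and all }P\in S.$$
Expand $g=\sum g'_\kappa(z-\varphi)^\kappa$. Then some nonzero $g'_\kappa$ has at most $\theta_l(A-|\kappa|_{a'})$ zeros outside $S$, counted with multiplicity.
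\end{lem}

\begin{proof}
Consider the valuations $w_P(g)=\min_\kappa(\ord_Pg_\kappa-\lambda_P|\kappa|_a)$, and put $\hgt(g)=-\sum_{P\in S}w_P(g)$. Then $\hgt$ is additive on products, and the hypothesis gives $\hgt(g)\leq\theta_0A$. We deduce the conclusion from this inequality alone, by induction on $l$. Whenever $g_\kappa\neq0$, we have
\begin{equation}\label{height}
\hgt(g)\geq\theta_0|\kappa|_a+\#\{\text{zeros of }g_\kappa\text{ outside }S\}.
\end{equation}
This settles the case $l=0$.

For $l\geq1$, write $g=(z_1-\varphi_1)^kf$ with $\bar f:=f|_{z_1=\varphi_1}\neq0$. Since $\hgt(z_1-\varphi_1)=\theta_1/a_1$, we have $\hgt(f)\leq\theta_0A'$ for $A'=A-k/a_1'$. By \eqref{height}, every exponent $\kappa$ of $f$ satisfies $|\kappa|_a\leq A'$.

Define $w'_P$ and $\hgt'$ on $\mathcal R[z_2,\ldots,z_l]$ using $\Lambda_1=\sum\lambda'_PP$. From $\ord_P\varphi_1\geq-\lambda'_P/a_1$ we obtain
$$w'_P(\bar f)\geq\min_\kappa(\ord_Pf_\kappa-\lambda'_P|\kappa|_a)\geq w_P(f)-(\lambda'_P-\lambda_P)A'.$$
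Summing over $P$ gives $\hgt'(\bar f)\leq\theta_1A'$. Now apply the induction hypothesis to $\bar f$, which is the coefficient of $(z_1-\varphi_1)^k$ in $g$.
\end{proof}

\subsection{At smooth points}

\begin{prop}\label{nodal}
Let $c,s,k_1,\ldots,k_s$ and $l\leq n-1$ be positive integers. Let $\sigma$, $a_1,\ldots,a_{n-1}$, $t_1,\ldots,t_s$, $\beta_1,\ldots,\beta_s$ be positive rational numbers such that, for all $i$ and $j$,
\begin{itemize}
\item[(i)] $t_i\leq a_j$, with equality if $j>l$,
\item[(ii)] $\beta_1+\cdots+\beta_s=\sigma c$ and $\beta_i\,a_1\cdots a_{n-1}\leq k_it_i^n$,
\item[(iii)] $\beta_i>\sigma+a_1+\cdots+a_l$ and $c-s>l$.
\end{itemize}
Grade $\C[x,y,z_1,\ldots,z_{n-1}]$ by $\mu(x)=\mu(y)=1/\sigma$ and $\mu(z_j)=1/a_j$. Then there is $f\in\C[x,y]$ of degree $c$ such that $(f,\mu)$ carries the vector in which each $t_i$ is repeated $k_i$ times.
\end{prop}

\begin{proof}
\textbf{Step 1.} We choose the special curve and the points. Let $C_0\subset\proj^2$ be the union of a general curve $D$ of degree $c-s$ and general lines $L_1,\ldots,L_s$. It is nodal and transversal to the line at infinity.

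Fix $i$. Put $\theta_0=\beta_i$ and $\theta_j=\theta_{j-1}a_j/t_i$ for $1\leq j\leq n-1$. Choose distinct nodes $P_1,\ldots,P_l\in L_i\cap D$. For $j\leq l$, write
$$\theta_j-\theta_{j-1}=b_ja_j-\lambda_{P_j},\qquad b_j\in\Z_{>0},\quad0<\lambda_{P_j}\leq a_j.$$
By (iii), we can give the remaining points $P\in L_i\cap D$ positive rational numbers $\lambda_P$ such that $\sum_{P\in L_i\cap D}\lambda_P=\beta_i-\sigma$.

Let $S\subset L_i$ consist of the point $\infty$ and all nodes of $C_0$ on $L_i$, and put $\Lambda_0=\sigma\cdot\infty+\sum_{P\in L_i\cap D}\lambda_PP$. For $j\leq l$ take a function $\varphi_j$ on $L_i$ with $(\varphi_j)_\infty=b_jP_j$, and for $j>l$ take $\varphi_j=1$. In the notation of Lemma \ref{compress}, we then have $\deg\Lambda_j=\theta_j$, $a'_j=t_i$, and $\theta_{n-1}\leq k_it_i$.

Choose $k_i$ distinct points $q\in L_i\setminus S$. The coefficient $g'_\kappa$ provided by Lemma \ref{compress} vanishes to order at most $t_iA-\sum\kappa_j$ at one of them. Therefore:
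\begin{itemize}
\item[$(\dagger)$] a polynomial satisfying the hypothesis of Lemma \ref{compress} on $L_i$ has multiplicity at most $t_iA$ at one of the $k_i$ points $(q,\varphi(q))$.
\end{itemize}

\textbf{Step 2.} We smooth the curve. Take an integer $h>0$ such that all $h/\lambda_P$ and $h/a_j$ are integers. The nodes of a reduced nodal plane curve of degree $c$ impose independent conditions on forms of degree $c$, so they can be smoothed independently (Severi; see \cite[\S4.7]{Se}). Hence there is a plane curve over $O$ with special fiber $C_0$ whose formal equation is $uv=\tau^{h/\lambda_P}$ at each node $P\in D$, and $uv=\tau$ at the other nodes. Its generic fiber is smooth. Let $f$ be its affine equation. We lift each $q$ to an $O$-point and give it the further coordinates $z_j=\tau^{h/a_j}\varphi_j(q)$. These are our marked points.

Let $g\neq0$ be a regular function on the affine generic fiber, and let $\Gamma$ be a component of $C_0$. Write $v_\Gamma(g)$ for the order along $\Gamma$, and $g^\Gamma$ for the restriction of $\tau^{-v_\Gamma(g)}g$ to $\Gamma$. The function $g^\Gamma$ is regular away from the nodes and the points at infinity. At the latter, its pole order is at most the degree of any polynomial representing $g$. If $P\in\Gamma\cap\Gamma'$ is a node with equation $uv=\tau^\ell$, then
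\begin{equation}\label{slope}
\ord_Pg^\Gamma\geq\big(v_{\Gamma'}(g)-v_\Gamma(g)\big)/\ell.
\end{equation}
Indeed, let $u$ be the coordinate along $\Gamma$ and expand $g=\sum_{k\in\Z}c_ku^k$. Then $v_\Gamma(g)=\min_k\ord_\tau c_k$, this minimum is attained at $k=\ord_Pg^\Gamma$, and $v_{\Gamma'}(g)=\min_k(\ord_\tau c_k+k\ell)$.

\textbf{Step 3.} Let $g=\sum g_\kappa(x,y)z^\kappa\notin(f)$ have coefficients in $\C((\tau))$ and $\mu$-degree at most $A$. Put $A_\kappa=A-|\kappa|_a$, so that $\deg g_\kappa\leq\sigma A_\kappa$. We discard the $g_\kappa$ which lie in $(f)$, and set
$$b=\min_{i,\kappa}\big(v_{L_i}(g_\kappa)-hA_\kappa\big).$$
We claim that $v_D(g_\kappa)\geq b$ for all $\kappa$. Otherwise \eqref{slope} gives $\ord_Pg_\kappa^D>\lambda_PA_\kappa$ at every node $P\in D$. The sum of these $\lambda_P$ is $\sigma(c-s)$ by (ii). So $g_\kappa^D$ would have more zeros than poles, which proves the claim.

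Fix an index $i$ for which the minimum $b$ is attained. Substitute $\tau^{h/a_j}z_j$ for $z_j$ in $g$, divide by $\tau^{b+hA}$, and restrict to $L_i$. The result is $\sum g_\kappa^{L_i}z^\kappa\neq0$, where the sum is over those $\kappa$ with $v_{L_i}(g_\kappa)=b+hA_\kappa$. By the claim and \eqref{slope}, each such $g_\kappa^{L_i}$ has order at least $-\lambda_PA_\kappa$ at $P\in L_i\cap D$. By the minimality of $b$ and \eqref{slope}, it is regular where $L_i$ meets the other lines. At $\infty$ its order is at least $-\sigma A_\kappa$.

Thus $(\dagger)$ applies. By semicontinuity, $g$ has multiplicity at most $t_iA$ at one of the marked points over $L_i$.
\end{proof}

\subsection{At a cusp}

\begin{prop}\label{tate}
Let $0<e<b<c$ be integers, and let $a,t$ be positive rational numbers with
\begin{equation}\label{window}
c\leq te,\qquad0<(t-a)e<c\,(1-e/b).
\end{equation}
Grade $\C[x,y,z,w_1,\ldots,w_{n-2}]$ by $\mu(x)=1$, $\mu(y)=b/c$, $\mu(z)=1/a$, with arbitrary $\mu(w_j)$. Let $\nu$ be a grading in the coordinates $x$, $y$, $z'=z-y$, $w_j$ such that
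$$\nu(x)\leq\frac{c-1}{te},\qquad\nu(y)=\frac1t,\qquad\nu(z')=\frac{te}{ac},\qquad\nu(w_j)=\mu(w_j).$$
Then there is $F\in\C[x,y]$ with the following properties.
\begin{itemize}
\item[(1)] $F$ has degree $c$, it contains the monomial $y^c$, and $\deg_\mu F=b$.
\item[(2)] $F$ contains $x^e$ with coefficient $1$, and each of its monomials $x^iy^j$ satisfies $i/e+j/(c-1)\geq1$.
\item[(3)] Every formal power series which is congruent modulo $F$ to a polynomial $g\notin(F)$ contains a monomial of $\nu$-degree at most $\deg_\mu g$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1.} We work over $K$, with $\val\tau=1$, on the Tate curve $E=K^\times/\tau^{\Z}$ with coordinate $u$; see \cite[Chapter 5]{FP}. Put
$$\Theta(u)=(1-u)\prod_{k\geq1}(1-\tau^ku)(1-\tau^k/u),$$
so that $\Theta(\tau u)=-u^{-1}\Theta(u)$. A rational function on $E$ with divisor $\sum n_j[u_j]$, where $0\leq\val u_j<1$, is a constant multiple of
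$$u^{-N}\prod_j\Theta(u_j/u)^{n_j},\qquad N=\sum_jn_j\val u_j\in\Z.$$
If it has no pole with $\val u_j=0$, this product is a Laurent series with integral coefficients on the circle $\val u=0$. Its reduction is the Laurent polynomial $u^{-N}\prod_{\val u_j=0}(1-\bar u_j/u)^{n_j}$. The orders of the reduction at $\infty$ and at $0$ are
\begin{equation}\label{orders}
\sum_{\val u_j>0}n_j\val u_j\qquad\text{and}\qquad\sum_{\val u_j>0}n_j(1-\val u_j).
\end{equation}

\textbf{Step 2.} Put $\xi=(t-a)e/c$, so that $0<\xi<1-e/b$, and put $\gamma=2\tau^{\xi/(b-e)}$. The class of $\gamma$ in $E$ has infinite order. Hence the points
$$o=[1],\qquad p=[\gamma^{b-e}],\qquad p'=[\gamma^b],\qquad p''=[\gamma^{c(b-e)}]$$
are distinct. There are functions $x,y$ on $E$ with
$$\dv x=(c-1)\,o+p''-c\,p,\qquad\dv y=e\,o+(b-e)\,p'-b\,p.$$
Both $\val\gamma^{b-e}=\xi$ and $\val\gamma^b=b\xi/(b-e)$ lie in $(0,1)$. By Step 1 we can scale $y$ so that its reduction is $\varphi=(1-1/u)^e$.

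The map $(x,y)$ is birational onto its image, because $p''$ is the only point over $(0,y(p''))$ and is a simple zero of $x$. Let $F$ be the equation of the image. Up to a constant, it is the minimal polynomial of $y$ over $K(x)$, which has degree $c$. The only pole of $x$ and $y$ is $p$, with orders $c$ and $b$. So $y$ is integral over $K[x]$, and all its conjugates grow like $x^{b/c}$. This gives (1).

The image has a single branch at the origin, on which $x$ and $y$ have orders $c-1$ and $e$. Its Newton polygon there is therefore the segment from $x^e$ to $y^{c-1}$. After scaling $F$, this gives (2).

\textbf{Step 3.} Let $v$ be the monomial valuation on $K[[u-1,z',w]]$ with $v(u-1)=1/(te)$, $v(z')=\nu(z')$ and $v(w_j)=\nu(w_j)$. Then $v(x)\geq\nu(x)$ and $v(y)=\nu(y)$. So for (3) it suffices to show that the pull-back of $g$ satisfies $v(g)\leq A:=\deg_\mu g$. Passing to the coefficient of a suitable monomial in $w$, we may assume $g=\sum g_k(x,y)z^k$.

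The function $g_k$ on $E$ has a pole of order at most $c(A-k/a)$ at $p$, and no other pole. Scale $g$ so that it has a nonzero reduction $\bar g\in\C[u^{\pm1}][z]$. By \eqref{orders}, $\bar g$ satisfies the hypothesis of Lemma \ref{compress} for
$$S=\{0,\infty\},\qquad\Lambda_0=c\xi\cdot\infty+c(1-\xi)\cdot0,\qquad a_1=a,\qquad\varphi_1=\varphi.$$
Since $ae=te-c\xi\geq c(1-\xi)$, we have $\theta_1=c\xi+ae=te$ and $a_1'=ac/(te)=1/\nu(z')$. By the lemma, the expansion of $\bar g$ contains a monomial $(u-1)^i(z-\varphi)^j$ with $i/(te)+j\nu(z')\leq A$. Hence $(u-1)^iz'^j$ appears in the expansion of $g$, and $v(g)\leq A$.
\end{proof}

\section{Seshadri constants on hypersurfaces}

\subsection{At least $2n$ points}

\begin{proof}[Proof of Theorem \ref{weights}]
Let $M=v_1>\cdots>v_s$ be the values occurring in $\mb$, with multiplicities $k_1,\ldots,k_s$. Choose rational numbers $t_i>v_i$ sufficiently close to $v_i$, and put $t=t_1$ and $d'=\sum k_it_i^n>d$. By Lemma \ref{criterion}, it suffices to find a polynomial of degree $d$ which carries the corresponding vector $\mb'$ for the standard grading.

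We will choose integers $c=e_0\leq e_1\leq\cdots\leq e_{n-1}=d$ and apply Proposition \ref{nodal} with
$$\sigma=1,\qquad l=n-1,\qquad a_j=e_j/e_{j-1},\qquad\beta_i=c\,k_it_i^n/d'.$$
Condition (ii) holds since $a_1\cdots a_{n-1}=d/c$. The first inequality in (iii) implies the second, because it gives $c=\sum\beta_i>sn$. It remains to ensure $a_j\geq t$ and $\beta_i>1+\sum a_j$.

\emph{Case 1: $M<1$.} We may assume $t\leq1$, and we take all $e_j=d$. Then $a_j=1$, and $\beta_i$ is close to $V(v_i)>n$. The polynomial $f$ of Proposition \ref{nodal} is as required.

\emph{Case 2: $M\geq1$.} Put $e_{j-1}=\lfloor e_j/t\rfloor$. Then $c>d/t^{n-1}-(n-1)$, and so
$$\beta_i>\frac{d}{d'}\cdot\frac{k_it_i^n}{t^{n-1}}-(n-1).$$
The first term is close to $V(v_i)/M^{n-1}\geq2nM$. Since $t>1$, we may therefore assume $\beta_i>(n+1)t-1/(n+1)$. In particular $c\geq n+1$. Hence $t\leq a_j<t(n+2)/(n+1)$, and
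$$1+\sum_ja_j<t+\frac{(n-1)(n+2)}{n+1}\,t=(n+1)t-\frac{2t}{n+1}<\beta_i.$$

Proposition \ref{nodal} now gives $F_0=f(x,y)$ of degree $e_0$ which carries $\mb'$. Suppose that $F_{j-1}\in\C[x,y,z_1,\ldots,z_{j-1}]$ has degree $e_{j-1}$ and carries $\mb'$, where these variables have $\mu$-degree $1$ and $\mu(z_k)=1/a_k$ for $k\geq j$. The monomial $z_j^{e_j}$ has $\mu$-degree $e_{j-1}$. By Lemma \ref{deform} we may pass to $F_j=F_{j-1}+\tau z_j^{e_j}$, and then raise $\mu(z_j)$ to $1$. The polynomial $F_{n-1}$ is as required.
\end{proof}

\subsection{Fewer points}
The next lemma inserts one hypersurface into a singular point of another. We write $\tau^{h\nu}x$ for $(\tau^{h\nu(x_0)}x_0,\ldots,\tau^{h\nu(x_n)}x_n)$.

\begin{lem}\label{glue}
Let $\mu$ and $\nu$ be gradings, and let $x_0,\ldots,x_n$ be the coordinates of $\nu$. Let $F=x_0^N+F'$ and $G=x_0^N+G'$ be polynomials. Put $W=N\nu(x_0)$, and assume the following.
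\begin{itemize}
\item[(i)] The monomials of $F'$ have $\nu$-degree $>W$. Those of $G'$ have $\nu$-degree $<W$ and $\mu$-degree $\leq\deg_\mu F$.
\item[(ii)] $F$, $\mu$, $\nu$ have property (3) of Proposition \ref{tate}.
\item[(iii)] $(G,\nu)$ carries $\mb$.
\end{itemize}
Choose an integer $h>0$ with all $h\nu(x_j)\in\Z$, and put $F_\tau=F+\tau^{hW}G'(\tau^{-h\nu}x)$. Then $(F_\tau,\mu)$ carries $\mb$ over $K$.
\end{lem}

\begin{proof}
By (i), both $F_\tau$ and $G_\tau(x):=\tau^{-hW}F_\tau(\tau^{h\nu}x)$ have coefficients in $\C[\tau]$, and they reduce to $F$ and $G$. Lift the marked points of $G$ to $O$-points $P_i$ of $\{G_\tau=0\}$. We mark the points $\tau^{h\nu}P_i$ on $\{F_\tau=0\}$.

Let $g\notin(F_\tau)$ have coefficients in $\C((\tau))$ and $\mu$-degree at most $A$. The cokernel considered in the proof of Lemma \ref{deform} is free here too. So, after scaling $g$ and changing it modulo $F_\tau$, we may assume that $g\in O[x]_{\leq A}$ and that its reduction is not in $(F)$.

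Weierstrass division in $\C[[\tau,x]]$ gives $g\equiv\rho\pmod{F_\tau}$, where $\rho$ has degree less than $N$ in $x_0$. By (ii), $\rho|_{\tau=0}$ contains a monomial of $\nu$-degree at most $A$. Hence
$$\rho(\tau^{h\nu}x)=\tau^k(\rho_0+\tau\rho_1+\tau^2\rho_2+\cdots),\qquad k\leq hA,\quad\rho_0\neq0,$$
with polynomials $\rho_j\in\C[x]$. Moreover $\deg_\nu\rho_0\leq k/h\leq A$.

The polynomial $G$ is monic of degree $N$ in $x_0$, so $\rho_0\notin(G)$. By (iii), $\rho_0$ has multiplicity at most $m_iA$ at the reduction of some $P_i$. In the completed ring of $\{G_\tau=0\}$ along $P_i$, we have $g(\tau^{h\nu}x)=\tau^k(\rho_0+\tau\rho_1+\cdots)$. Semicontinuity finishes the proof.
\end{proof}

\begin{prop}\label{chain}
Let $t>1$ be rational, and put $\rho=d/t^n$. Assume
$$3\leq\rho\leq r,\qquad\rho\,t(t-1)\geq t+6.$$
Then some polynomial of degree $d$ carries $(t,\ldots,t)\in\R^r$ for the standard grading.
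\end{prop}

\begin{proof}
Put $R_k=\rho t^k$, so that $R_n=d$. For $1\leq k\leq n-1$, an integer $N$ with $R_k<N\leq R_{k+1}$, and a rational number $L>0$, consider the following statement.
\begin{quote}
$S(k,N,L)$: There is a polynomial $G$ of degree $N$, containing $x_0^N$, such that $\deg_\mu G=L$ and $(G,\mu)$ carries $(t,\ldots,t)$. Here $\mu(x_0)=L/N$ and $\mu(x_1)=N/R_{k+1}$, while $k$ further variables have $\mu$-degree $1$ and the remaining $n-1-k$ have $\mu$-degree $1/t$.
\end{quote}
By Lemma \ref{deform} (1), $S(k,N,L)$ implies $S(k,N,L')$ for $L'>L$. For the new grading, $x_0^N$ is the only monomial of $G$ of top degree.

We prove $S(k,N,N-2)$ for all such $k$ and $N$, by induction on $k$. The proposition then follows from $S(n-1,d,d-2)$ by raising $\mu(x_0)$ to $1$.

\textbf{Step 1.} Let $k=1$. Put $\sigma=R_2/N\geq1$ and $c=\lfloor N/t\rfloor$. Since $N/t>\rho$, we have $c\geq3$. Apply Proposition \ref{nodal} with
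$$s=l=1,\quad k_1=r,\quad t_1=t,\quad\beta_1=\sigma c,\quad a_1=N/c,\quad a_2=\cdots=a_{n-1}=t.$$
Condition (i) is clear, and (ii) reads $d\leq rt^n$. Condition (iii) holds because
$$\frac{a_1}{\sigma}=\frac{(N/t)^2}{c\rho}<\frac{(c+1)^2}{3c}<c-1.$$
After a linear change of $x,y$, the resulting $f$ contains $y^c$. Raise $\mu(y)$ to $1$, so that $\deg_\mu f=c=\deg_\mu z_1^N$, and add $\tau z_1^N$ by Lemma \ref{deform}. With $x_0=z_1$ and $x_1=x$, this proves $S(1,N,c)$.

Finally $N-c\geq N(1-1/t)>\rho(t-1)$. The last number is at least $\max\{1+6/t,\,3(t-1)\}\geq2$. Hence $S(1,N,N-2)$ holds.

\textbf{Step 2.} From now on let $k\geq2$ and $R=R_k$. Since $R\geq\rho t^2$, the hypothesis gives
\begin{equation}\label{gap}
R-R/t\geq t+6.
\end{equation}
Let $c$ and $b$ be integers and put $e=\lceil c/t\rceil$. We claim that $S(k,c,b)$ holds if
\begin{equation}\label{step}
R<c\leq tR,\qquad e\leq R,\qquad e<b<c,\qquad\frac{te}{c}(c-R)<c\Big(1-\frac eb\Big).
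\end{equation}

Put $a=tR/c\geq1$. Then \eqref{window} is satisfied, and $te/(ac)=e/R$. Since $R_{k-1}<e\leq R_k$, the induction hypothesis gives $S(k-1,e,e-2)$. As $e-2<(c-1)/t$, we can choose a rational $L$ strictly between these two numbers.

Let $G$ and $\nu$ be the polynomial and the grading obtained by passing to $S(k-1,e,L)$, with $G$ scaled to be monic in $x_0$. Rename $x_0$ as $x$, rename $x_1$ as $z'$, and rename one of the last $n-k$ variables, which have degree $1/t$, as $y$. The other variables are the $w_j$. Then $\nu$ is a grading as in Proposition \ref{tate}. Take $F$ and $\mu$ from that proposition.

We check Lemma \ref{glue} (i), with $e$ in place of $N$ and $W=L$. By Proposition \ref{tate} (2) and $L<(c-1)/t$, the monomials of $F-x^e$ have $\nu$-degree $>L$. Those of $G-x^e$ have $\nu$-degree $<L$. They have $\mu$-degree at most $e<b$, because $G$ has degree $e$ and each of $x,y,z',w_j$ has $\mu$-degree at most $1$.

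So $(F_\tau,\mu)$ carries $(t,\ldots,t)$. The polynomial $F_\tau$ has degree $c$, contains $y^c$, and has $\mu$-degree $b$. Take $x_0=y$ and $x_1=z$, and count $x$ among the variables of degree $1$. This proves $S(k,c,b)$.

\textbf{Step 3.} We prove $S(k,N,N-2)$.

\emph{Case 1: $R-\lceil N/t\rceil\geq t+1$.} Take $c=N$ and $b=c-2$. Since $c-e>R-e>2$, the first three conditions in \eqref{step} hold. We have $te<c+t$ and $c-R\leq c-e\leq c(1-1/t)$. Therefore
$$\frac{te}{c}(c-R)<(c-R)+(t-1)\leq c-e-2<c-e-\frac{2e}{c-2}=c\Big(1-\frac eb\Big).$$
Step 2 gives $S(k,N,N-2)$.

\emph{Case 2: $R-\lceil N/t\rceil<t+1$.} By \eqref{gap},
$$N/t>R-t-2\geq R/t+4.$$
Take $c=\lfloor R\rfloor+1<N$ and $b=e+2$. Then $e<R/t+2$, so $b<R/t+4<R<c$. Moreover
$$\frac{te}{c}(c-R)<1+\frac tc<2<\frac{2c}{b}=c\Big(1-\frac eb\Big).$$
Step 2 gives $S(k,c,b)$.

Put $L=cN/(tR)$. Then $L>N/t>b$, so $S(k,c,L)$ holds. In its grading,
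$$\mu(x_0)=L/c=N/R_{k+1},\qquad\mu(x_1)=c/R_{k+1}=L/N.$$
Add $\tau x_1^N$ by Lemma \ref{deform}, and exchange the names of $x_0$ and $x_1$. This proves $S(k,N,L)$. Finally
$$N-L=N\Big(1-\frac{c}{tR}\Big)\geq R-\frac ct>2$$
by \eqref{gap}. Hence $S(k,N,N-2)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) For $r=d$ the two bounds in \eqref{ito} agree. Otherwise apply Theorem \ref{weights} to $\mb=(t,\ldots,t)$, for which $V(t)=rt^n=d$. If $r>d$, then $t<1$ and $V(t)>n$. If $2n\leq r<d$, then $t>1$ and $V(t)\geq2nt^n$.

(2) We have $r>3$ and $rt(t-1)\geq7t>t+6$. So Proposition \ref{chain} applies to every rational number slightly larger than $t$. Lemma \ref{criterion} gives $\ep_r(X)=t$.

(3) Here $r<d$, so $t>1$. Put $q=1/(t-1)$ and $w=\min\{n,\lfloor q\rfloor+1\}$. Then $t^{w-1}\leq(1+1/q)^q<3$, and the hypotheses give $w\geq3r$. Thus $rt^{w-1}<w$, and Lemma \ref{upper} shows that $\ep_r(X)<t$.
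\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
Put $\lambda=1+\log(d/n)>1$. Suppose first that $r\geq\max\{4,11n/\lambda\}$. By Theorem \ref{main} (1) we may assume $r<2n$, which forces $\lambda>11/2$. Then
$$r(t-1)\geq\frac rn\log\frac dr\geq\frac{11}{\lambda}(\lambda-1-\log2)>7,$$
and Theorem \ref{main} (2) applies.

Suppose next that $x=r/n\leq1/(11\lambda)$. The function $x(\lambda-1-\log x)$ is increasing in this range, so
$$r\log t=x(\lambda-1-\log x)\leq\frac{\lambda-1+\log(11\lambda)}{11\lambda}<\frac14.$$
Hence $r(t-1)\leq t^r-1<\exp(1/4)-1<1/3$, and Theorem \ref{main} (3) applies.
\end{proof}

\end{document}
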